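# Round 2-handle cobordisms by cutting handles in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur and Sunukjian proved that two cobordant closed oriented 4-manifolds with the same Euler characteristic, one of them simply connected, are joined by a cobordism made only of round 2-handles. We give a short proof from the definitions and textbook handle theory. A 3-ball is a solid torus with its hole plugged, so a 5-dimensional 2-handle is a round 2-handle together with a 4-handle. The theorem follows by using this from both ends of a cobordism. Simple connectivity is not needed.

## 1. Introduction

All manifolds are smooth and compact. A 5-dimensional *round 2-handle* is a copy of $S^1\times D^2\times D^2$ attached along $S^1\times\partial D^2\times D^2$. Its effect on the boundary is an integral torus surgery, also called a logarithmic transform.

**Theorem.** *Let $X$ and $X'$ be closed connected oriented 4-manifolds that are oriented cobordant and have the same Euler characteristic. Then there is an oriented cobordism from $X$ to $X'$ made only of round 2-handles.*

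### Previous results

For $X$ simply connected, this is the main theorem of Baykur and Sunukjian [BS, Theorem 9], which answered two problems of Stern [S]. Their proof has four steps.

1. Trade handles to obtain a cobordism with only 2- and 3-handles.
2. Introduce suitably placed cancelling pairs of 1- and 2-handles.
3. Regroup the handles into round 1-handles and round 2-handles. This uses Asimov's Fundamental Lemma of Round Handles [A], which merges two independently attached handles of adjacent indices.
4. Replace each round 1-handle by a round 2-handle [BS, Lemma 7]. This step treats an untwisted and a twisted case, and it is where simple connectivity is used.

They give a second argument when $X$ and $X'$ are both simply connected and are homeomorphic. It combines Wall's stabilization theorem [W] with a Kirby calculus computation [BS, Proposition 13].

Earlier, Iwase [I] had proved the related result that closed oriented 4-manifolds arise by surgery on links of tori in connected sums of $\mathbb{CP}^2$, $\overline{\mathbb{CP}}{}^2$ and $S^1\times S^3$. See Baykur and Morgan [BM, §5] for the statement and a nonorientable analogue. Larson [L, §4] used Asimov's lemma to construct torus surgeries on $S^4$ with prescribed fundamental groups.

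### What is new

We keep the standard step 1 and replace steps 2–4 by a single cut of each handle into two product pieces. The proof uses no cancelling pairs, round 1-handles, Kirby calculus or case distinctions, and neither Asimov's lemma nor Wall's theorem. The cut takes place inside the handle, so the attaching circle and its framing are irrelevant. This is why no hypothesis on fundamental groups appears.

The idea of meeting in the middle after adding copies of $S^1\times S^3$ is already in the second argument of [BS]. The conclusion of our Lemma is contained in [BS, Proposition 13] when the attaching circles are trivial. In general it could be deduced from Asimov's lemma, by pairing 2-handles with trivial 3-handles as in [L, §4]. Our contribution is its direct proof by cutting, and its symmetric use to obtain the whole theorem.

## 2. Conventions

An oriented cobordism from $M$ to $N$ has boundary $-M\sqcup N$. A $k$-handle is $D^k\times D^{5-k}$, attached along $\partial D^k\times D^{5-k}$. Corners are rounded as usual, and $I=[0,1]$.

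Turning a cobordism upside down and reversing its orientation gives a cobordism from $N$ to $M$. This exchanges the two disc factors of each handle. So $k$-handles become $(5-k)$-handles, and round 2-handles remain round 2-handles.

We use two textbook facts; see [GS, §§4.1–4.2].

**(H1)** A connected cobordism between nonempty closed 4-manifolds has a handle decomposition without 0- or 5-handles. The handles of any decomposition can be reordered by increasing index, with those of equal index attached simultaneously and disjointly.

**(H2)** An oriented cobordism that starts at a closed connected 4-manifold $N$ and consists of $n$ 1-handles ends at $N\,\#\,n(S^1\times S^3)$.

## 3. The proof

**Lemma.** *Let $X$ be a closed connected oriented 4-manifold. Suppose that attaching $n$ disjoint 2-handles to $X\times I$ gives an oriented cobordism from $X$ to $Y$. Then there is an oriented cobordism from $X$ to $Y\,\#\,n(S^1\times S^3)$ consisting of $n$ disjoint round 2-handles.*

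*Proof.* In $\mathbb C$, let $B=\{|w|\le 1\}$ and $A=\{1\le |w|\le 2\}$. Write the 3-ball as $D^3=(A\cup B)\times I$. This cuts each 2-handle $D^2\times D^3$ into two pieces,
$$R=D^2\times A\times I \qquad\text{and}\qquad P=D^2\times B\times I .$$

Attach $R$ first. Its attaching region is $\partial D^2\times A\times I$. Since $A\times I\cong S^1\times D^2$, the piece $R$ is a round 2-handle.

Now attach $P$. It meets $X\times I$ in $\partial D^2\times B\times I$, and it meets $R$ in $D^2\times\partial B\times I$. So its attaching region is
$$\big((\partial D^2\times B)\cup(D^2\times\partial B)\big)\times I=\partial(D^2\times B)\times I .$$
Since $D^2\times B\cong D^4$, the piece $P$ is a 4-handle.

The given cobordism therefore consists of $n$ disjoint round 2-handles, leading from $X$ to some oriented 4-manifold $Z$, followed by $n$ 4-handles leading from $Z$ to $Y$. Upside down, the latter are $n$ 1-handles leading from $Y$ to $Z$. The manifold $Y$ is connected, because circles do not separate $X$. By (H2), $Z\cong Y\,\#\,n(S^1\times S^3)$. ∎

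*Proof of the Theorem.* Choose an oriented cobordism from $X$ to $X'$, and make it connected by taking the connected sum of its components. By (H1), it is built from handles of indices 1, 2, 3 and 4, in that order.

We first do the usual handle trading. By (H2), the 1-handles lead from $X$ to $X\,\#\,k(S^1\times S^3)$ for some $k$. Surgery on $S^1\times\{\mathrm{pt}\}$ turns $S^1\times S^3$ into $S^4$, so $k$ 2-handles lead from this connected sum back to $X$. Upside down, these are $k$ 3-handles forming a cobordism with the same two ends as the 1-handles. Substitute them for the 1-handles. Doing the same from the $X'$ end replaces the 4-handles by 2-handles.

After reordering, we have $n$ 2-handles followed by $n'$ 3-handles. Let $Y$ be the level between them. Then $Y$ is reached from $X$ by $n$ disjoint 2-handles, and from $X'$ by $n'$ disjoint 2-handles. Each 2-handle replaces $S^1\times D^3$ by $D^2\times S^2$, so
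$$\chi(X)+2n=\chi(Y)=\chi(X')+2n' .$$
Hence $n=n'$.

The Lemma now gives two oriented cobordisms made of round 2-handles,
$$X\;\longrightarrow\;Y\,\#\,n(S^1\times S^3)\;\longleftarrow\;X' .$$
Turn the second upside down and glue it to the first. ∎

The resulting cobordism has $2n$ round 2-handles, attached in two batches of $n$ disjoint ones.

## 4. Remarks

The proof above does not depend on this section.

**4.1. The hypotheses are necessary.** A round 2-handle changes a level by removing and regluing $T^2\times D^2$. This preserves connectedness and the Euler characteristic. So, for $X$ closed, connected and oriented, the Theorem describes exactly which manifolds can be reached from $X$ by round 2-handles.

The statement in [BS] puts the word "oriented" in parentheses. It cannot be dropped when $X$ is simply connected. The attaching region of a round 2-handle is connected, so any cobordism built from such handles on an orientable manifold is orientable. Now $S^2\times S^2$ and $\mathbb{CP}^2\#\mathbb{CP}^2$ both bound as unoriented manifolds, and both have Euler characteristic 4. Their signatures are $0$ and $\pm2$, so no orientable cobordism joins them.

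**4.2. Nonorientable manifolds.** The same proof gives the unoriented statement when $X$ and $X'$ are both connected and nonorientable. Orientability of the cobordisms was needed only for (H2), which we applied with $N=X$, $X'$ and $Y$. If $N$ is nonorientable, (H2) holds for arbitrary 1-handles, because sliding one foot of a twisted 1-handle around an orientation-reversing loop untwists it. The level $Y$ is nonorientable, because an orientation-reversing loop in $X$ can be pushed off the attaching circles.

**4.3. The cut without corners.** The cut is the handle version of the familiar "Mexican hat" deformation of a minimum into a circle of minima around a maximum. Near an index 2 critical point, write a Morse function as
$$f=-|z|^2+|w|^2+t^2,\qquad (z,w,t)\in\mathbb C\times\mathbb C\times\mathbb R .$$
For small $\varepsilon>0$, choose a smooth function $\mu$ on $[0,\infty)$ with $\mu'(0)=-\tfrac12$, with $\mu''>0$ on $[0,\varepsilon)$, and with $\mu=0$ on $[\varepsilon,\infty)$. Put
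$$F=f+\mu\big(|z|^2+4|w|^2+t^2\big).$$
Then $F=f$ outside a small ball, and
$$dF=(\mu'-1)\,d|z|^2+(1+4\mu')\,d|w|^2+(1+\mu')\,d(t^2).$$

Since $-\tfrac12\le\mu'\le0$, the first coefficient is always negative and the last is always positive. The middle one has a single simple zero, where it changes from negative to positive. So the critical set in the chart consists of the origin, of index 4, and the circle
$$z=t=0,\qquad \mu'(4|w|^2)=-\tfrac14 .$$
This circle lies at a lower level than the origin. Its normal Hessian is negative definite on the $z$-plane, and positive definite on the span of the $t$-direction and the radial $w$-direction. Both of these bundles are trivial. Thus $F$ describes a round 2-handle followed by a 4-handle.
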